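\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\RE}{\mathrm{Re}\,}

\title{\bf Half-flat Mirrors for Magnetic NS Fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the mirror symmetry between type IIA theory on a Calabi--Yau
threefold with electric NS flux and type IIB theory on a half-flat manifold to
arbitrary NS fluxes. For the anticanonical hypersurfaces in all 124 smooth
toric Fano fourfolds, the quintic among them, we show that every quantized flux
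becomes electric in a suitable large complex structure region of the moduli
space, where the theory has a geometric mirror. For the bicubic this mirror can
always be taken to be a Calabi--Yau manifold with ordinary NS flux. The result
follows from a criterion on the intersection numbers of the mirror threefold,
and it fails for the mirror quintic.
\end{abstract}

\section{Introduction}

Mirror symmetry interchanges even and odd cohomology, and so it has no obvious
action on the NS three-form flux. Following a proposal of \cite{Vafa}, it was
argued in \cite{GLMW} that this flux turns into intrinsic torsion, the mirror
being a half-flat manifold. Gurrieri and Micu \cite{GM} then showed that type
IIB theory on such a manifold has the same four-dimensional action as type IIA
theory on a Calabi--Yau threefold $Y$ with electric NS flux. This accounts for
$h+1$ of the $2h+2$ flux parameters, where $h=h^{1,2}(Y)$. The magnetic fluxes
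were left as an open question.

The electric case was later examined by T-duality along the torus fibres
\cite{FMT,Tom}, and the assumptions behind the reduction were spelled out in
\cite{KPM}. For magnetic fluxes the accepted answer is due to Gra\~na, Louis
and Waldram \cite{GLW}. They reproduce the action from a formal
$SU(3)\times SU(3)$ structure, but argue that the background is generically
non-geometric, so that the supergravity reduction is not strictly valid. This
agrees with T-duality on tori \cite{MR,STW}. The formalism was developed further
in \cite{Cassani,BFP}, and recent constructions of geometric mirrors still use
electric fluxes \cite{Moritz}.

In these works the split into electric and magnetic fluxes refers to one fixed
large complex structure limit. A flux, however, is not invariant under
monodromy, a fact exploited in studies of the landscape \cite{DJL}. The moduli
space of the theory with flux therefore has many inequivalent large complex
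structure regions, and a flux which is magnetic in one may be electric in
another. The purpose of this note is to decide when this happens. With $X$ the
mirror of $Y$, we find the following.
\begin{enumerate}
\item If $X$ satisfies four conditions on its intersection numbers, then
\emph{every} NS flux on $Y$ has a geometric mirror in some region. The mirror
is either $X$ itself with NS flux, or a half-flat manifold with a single
torsion parameter. The conditions hold whenever $Y$ is an anticanonical
hypersurface in a smooth toric Fano fourfold. For the bicubic the first
alternative always applies.
\item A single rigid divisor in $X$ is enough for a positive proportion of all
fluxes to be mirror to an ordinary NS flux on $X$.
\item On the mirror quintic there are fluxes which are magnetic in every
region.
\end{enumerate}
The physical input is the result of \cite{GM} and mirror symmetry without flux,
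both stated in section 2.

Our lattice arguments adapt the transvection methods of Eichler and of Janssen
\cite{Janssen}. The closest earlier result is Beauville's computation of the
monodromy of hypersurfaces and complete intersections in projective space
\cite{Beauville,RW}. For one-parameter families the size of the monodromy group
was studied in \cite{CYY,SV,BT,HvS}. To our knowledge the criterion in terms of
$X$, and its consequence for magnetic fluxes, are new.

Section 2 collects the effective actions and the monodromies that we need. In
section 3 we reduce the existence of a half-flat mirror to a question about
monodromy orbits, and compute these orbits. Section 4 contains our conclusions,
and the appendix verifies the criterion for toric hypersurfaces.

\section{Preliminaries}

All integral cohomology and K-theory groups are taken modulo torsion. Quantized
NS fluxes lie in the unimodular lattice $\Lambda=H^3(Y,\Z)$, with pairing
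$\la u,u'\ra=\int_Y u\wedge u'$. We write
\begin{equation}
H=p^A\alpha_A-q_A\beta^A\ ,\qquad \la\alpha_A,\beta^B\ra=\delta_A^B\ ,\qquad
A=0,\dots,h\ .
\end{equation}
The symplectic basis is adapted to a large complex structure region $\cU$
mirror to $X$. In this region the periods $\la\Omega,\beta^A\ra$ are
proportional to $(1,t^i)$, where $t^i=b^i+iv^i$ are the complexified K\"ahler
moduli of $X$. The electric fluxes, $p^A=0$, form the Lagrangian sublattice
$W=\bigoplus_A\Z\beta^A$.

The action of type IIA theory on $Y$ with flux $H$ was derived in \cite{LM} and
is recorded in the appendix of \cite{GM}. Let $z$ denote the complex structure
moduli, $\Xi=\xi^A\alpha_A+\tilde\xi_A\beta^A$ the RR scalars and $\sigma$ the
axion. The terms which involve these fields or the flux are
\begin{align}
\mathcal L&=-g_{a\bar b}\,dz^a\wedge *d\bar z^b
-\frac{e^{2\phi}}{2}\|\cD\Xi\|_z^2
-\frac{e^{4\phi}}{4}\big(\cD\sigma+\la\cD\Xi,\Xi\ra\big)^2-V*{\bf 1}\ ,
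\nonumber\\
\cD\Xi&=d\Xi-HA^0\ ,\qquad \cD\sigma=d\sigma-\la H,\Xi\ra A^0\ ,\label{IIA}\\
V&=\frac{e^{2\phi}}{4\cK_Y}\|H\|_z^2+\frac{e^{4\phi}}{2\cK_Y}\la H,\Xi\ra^2\ .
\nonumber
\end{align}
Here $\cK_Y$ is the volume, $A^0$ is the RR vector, and squares of one-forms are
taken with $\wedge *$. In terms of the period matrix $\cM$, whose imaginary part
is negative definite, the Hodge norm is
\begin{equation}\label{norm}
\|H\|_z^2=\int_YH\wedge *H=-p\,(\IM\cM)\,p
-(q-\RE\cM\,p)(\IM\cM)^{-1}(q-\RE\cM\,p)\ .
\end{equation}

Given integers $e_A=(e_0,e_i)$, let $\hat X_e$ denote the half-flat background
of \cite{GLMW,GM}. Its expansion forms are modelled on the harmonic forms of
$X$, but obey
\begin{equation}
d\omega_i=e_i\hat\beta^0\ ,\qquad d\hat\alpha_0=e_i\tilde\omega^i\ ,
\end{equation}
the other forms being closed. It also carries the NS flux $e_0\hat\beta^0$. For
$e_i=0$ it is simply $X$ with this flux. The main result of \cite{GM} is that,
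with the fields identified by the mirror map and to leading order at large
$v^i$,
\begin{equation}\label{GMresult}
S_{IIA}[Y,\,e_A\beta^A]=S_{IIB}[\hat X_e]\qquad\text{on }\cU\ .
\end{equation}

We also use the standard integral form of mirror symmetry without flux. It
identifies $\Lambda$ with the lattice $K^0(X)$ of D-brane charges, and the
pairing with the Euler form. For $D,D'\in H^2(X,\Z)$ this gives
\begin{equation}\label{chi}
\la\cO(D),\cO(D')\ra=\chi(D'-D)\ ,\qquad
\chi(D)=\tfrac16D^3+\tfrac1{12}c_2\cdot D\ .
\end{equation}
The sublattice $W$ consists of the charges with vanishing rank and first Chern
class. The class of a point is $\pm\beta^0$, and $W/\Z\beta^0=H^4(X,\Z)$.

Let $\Gamma$ be the monodromy group of $Y$, for loops which act trivially on
$H^2(Y)$. Mirror symmetry states that it contains the large complex structure
and conifold monodromies
\begin{equation}\label{gens}
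T_D\,u=u\otimes\cO(D)\ ,\qquad \tau_{\cO}\ ,\qquad\text{where}\quad
\tau_c\,u=u+\la u,c\ra\,c\ .
\end{equation}
This description goes back to Kontsevich. See \cite{ST}, and
\cite{Horja,Iritani} for the comparison with the periods of toric
hypersurfaces. We denote by $\Gamma_0\subset\Gamma$ the group generated by
\eqref{gens}.

Finally, we call a smooth divisor $D$ rigid if $h^{0,1}(D)=h^{0,2}(D)=0$. Since
$\chi$ is odd, such a divisor has $\chi(D)=-\chi(-D)=\chi(\cO_D)=1$.

\section{Magnetic fluxes and half-flat manifolds}

At fixed $H\in\Lambda$ the moduli $z$ range over the connected space $\cT$ of
marked complex structures, on which $\Gamma$ acts. An element $\gamma\in\Gamma$
is induced by a diffeomorphism of $Y$. It therefore preserves the pairing and
the metric $g_{a\bar b}$, and $\|\gamma u\|_{\gamma z}=\|u\|_z$. Every term in
\eqref{IIA} is then invariant under a simultaneous transformation of the fields
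and the flux,
\begin{equation}\label{cov}
S_{IIA}[Y,H](z,\Xi)=S_{IIA}[Y,\gamma H](\gamma z,\gamma\Xi)\ .
\end{equation}
It matters that $\gamma$ is a monodromy. A general symplectic rotation can also
make $H$ electric, but it changes the prepotential, and \eqref{GMresult} no
longer applies.

The large complex structure regions mirror to $X$ are the translates
$\gamma^{-1}\cU\subset\cT$. Combining \eqref{GMresult} and \eqref{cov} gives
\begin{equation}\label{crit}
\gamma H=e_A\beta^A\quad\Longrightarrow\quad
S_{IIA}[Y,H]=S_{IIB}[\hat X_e]\quad\text{on }\gamma^{-1}\cU\ .
\end{equation}
The condition $\gamma H\in W$ is also necessary. Inserting the large volume
form of $\cM$ \cite{GM} in \eqref{norm}, one finds for a flux with components
$(p,q)$
\begin{align}
\|H\|^2&\ge\cK_X\big[(p^0)^2+4g_{ij}(p^i-b^ip^0)(p^j-b^jp^0)\big]\ ,\nonumber\\
\|e_A\beta^A\|^2&=\cK_X^{-1}\big[(e_0+e_ib^i)^2+\tfrac14g^{ij}e_ie_j\big]\ .
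\end{align}
Under $v^i\to\lambda v^i$ the volume $\cK_X$ scales as $\lambda^3$ and the
moduli space metric $g_{ij}$ as $\lambda^{-2}$. The first expression diverges
unless $p=0$, while the second tends to zero. Hence no choice of $e_A$
reproduces the potential in a region where the flux is magnetic. We shall
accordingly say that $H$ \emph{has a half-flat mirror} if its $\Gamma$-orbit
meets $W$.

We study the orbits under the following conditions on $X$:
\begin{itemize}
\item[(a)] $H^2(X,\Z)$ is generated by classes with $\chi(D)=1$, for instance by
rigid divisors;
\item[(b)] $H^4(X,\Z)$ is generated by the products $D\cdot D'$;
\item[(c)] $h\ge8$;
\item[(d)] some intersection number $D^2\cdot D'$ is odd.
\end{itemize}
Let $G\subset\Gamma_0$ be the group generated by the transvections
$\tau_{\cO(D)}=T_D\tau_\cO T_D^{-1}$. Our strategy has four steps. We first show
that $G$ acts irreducibly. We then use one rigid divisor to construct a large
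group of shifts inside $G$. With these shifts we reduce the orbit problem to a
congruence, and finally we solve the congruence.

\medskip\noindent{\it Step 1: irreducibility.}
Let $\Lambda_0\subset\Lambda$ be the span of the line bundles, and put
$\eta_D=\cO(D)-\cO$. The classes $\eta_D$, $\eta_D\eta_{D'}$ and
$\eta_D\eta_{D'}\eta_{D''}$ lie in $\Lambda_0$. Their leading Chern characters
are $D$, $DD'$ and $DD'D''$. It follows that $\Lambda_0+W=\Lambda$, and by the
hard Lefschetz theorem $\Lambda_0$ has finite index. Moreover
\begin{equation}\label{span}
\Lambda_0=\Lambda\quad\Longleftrightarrow\quad\text{(b)}\ .
\end{equation}
Indeed, if (b) holds, Poincar\'e duality shows that the triple products generate
$H^6(X,\Z)$, so $\Lambda_0$ contains generators in every degree. Conversely,
$\eta_{D+D'}=\eta_D+\eta_{D'}+\eta_D\eta_{D'}$ shows that an element of
$\Lambda_0\cap W$ is a combination of products of at least two $\eta$'s. Its
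class in $H^4(X,\Z)$ is thus a combination of products $DD'$.

Let $F$ be $\Q$ or a prime field $\F_\ell$, and suppose that the line bundles
span $\Lambda\otimes F$. A non-zero $G$-invariant subspace contains a vector
which pairs non-trivially with some line bundle $L$. Applying $\tau_L-1$, we
see that it contains $L$. For the same reason it then contains every line bundle
which pairs non-trivially with $L$.

Over $\Q$ any two line bundles pair non-trivially with a sufficiently ample
third one. Hence $G$ is always irreducible on $\Lambda\otimes\Q$. If (a) holds,
any two line bundles are joined by a chain with pairings $\pm1$. Hence under (a)
and (b) the group $G$ is irreducible on $\Lambda/\ell\Lambda$ for every prime
$\ell$.

\medskip\noindent{\it Step 2: shifts.}
Assume now only that some class $D_0$ has $\chi(D_0)=1$. Then $\delta_1=\cO$
and $\delta_2=\cO(D_0)$ satisfy $\la\delta_1,\delta_2\ra=1$. Every charge can be
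written as
\begin{equation}
u=x\delta_1+y\delta_2+r\ ,\qquad r\in\Lambda'=\{\delta_1,\delta_2\}^\perp\ ,
\end{equation}
and $\Lambda'$ is unimodular. The elements $\tau_{\delta_1}$ and
$\tau_{\delta_2}$ generate a group $SL(2,\Z)\subset G$, which acts on $(x,y)$
and fixes $r$. For $m\in\Lambda'$ define the Eichler transformation
\begin{equation}\label{E}
E_m\,u=u+\la u,\delta_2\ra m+\la u,m\ra\delta_2
=x\delta_1+\big(y+\la r,m\ra\big)\delta_2+(r+xm)\ .
\end{equation}
One has $E_mE_{m'}=E_{m+m'}\,\tau_{\delta_2}^{\la m',m\ra}$, so
$\Sigma=\{m\in\Lambda':E_m\in G\}$ is a sublattice.

Let $\Delta$ be the set of $G$-images of line bundles, so that $\tau_c\in G$ for
all $c\in\Delta$. For $c=x\delta_1+y\delta_2+m_c\in\Delta$ put
$k_c=\gcd(x,y)$. By $SL(2,\Z)$, both $k_c\delta_2+m_c$ and $-k_c\delta_2+m_c$
lie in $\Delta$. These two vectors are orthogonal, and expanding the product of
their transvections gives
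\begin{equation}\label{key}
\tau_{k_c\delta_2+m_c}\;\tau^{-1}_{-k_c\delta_2+m_c}=E_{2k_cm_c}\ .
\end{equation}
Thus $\Sigma$ contains $2\Sigma_0$, where $\Sigma_0$ is generated by the vectors
$k_cm_c$.

We claim that $\Sigma_0$ spans $\Lambda'\otimes F$ whenever $G$ is irreducible
on $\Lambda\otimes F$. Let $\Delta'$ consist of those $c\in\Delta$ with
$k_c\ne0$ in $F$. If $c\in\Delta'$, then $\tau_c$ preserves the span of
$\Delta'$. If $c\in\Delta\setminus\Delta'$, then $\tau_c$ leaves $x$ and $y$
unchanged in $F$, and so it permutes $\Delta'$. The span of $\Delta'$ is
therefore invariant. As it contains $\delta_1$, it is all of
$\Lambda\otimes F$, and projecting to $\Lambda'$ proves the claim.

By step 1, $\Sigma_0$ has finite index in $\Lambda'$, and it equals $\Lambda'$
under (a) and (b). Consequently
\begin{equation}\label{N}
E_m\in G\quad\text{for all }m\in N\Lambda'
\end{equation}
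for some positive integer $N$. Under (a) and (b) one can take $N=2$.

\medskip\noindent{\it Step 3: reduction to a congruence.}
Let $u=x\delta_1+y\delta_2+r$ be primitive, with $\gcd(x,y,N)=1$. We show that
$G$ maps $u$ to $\delta_1+r'$ for any prescribed $r'\in r+N\Lambda'$.

First use $SL(2,\Z)$ to set $y=0$. Let $d$ be the greatest common divisor of the
components of $r$, and choose $m\in\Lambda'$ with $\la r,m\ra=d$. The new $x$ is
coprime to $N$ by assumption, and to $d$ by primitivity. In
\begin{equation}
E_{Nm}\,u=x\delta_1+Nd\,\delta_2+(r+Nxm)
\end{equation}
the first two coefficients are therefore coprime. A second $SL(2,\Z)$
transformation produces $\delta_1+r_1$, with $r_1\in r+N\Lambda'$. Next,
$E_{r'-r_1}$ replaces $r_1$ by $r'$, at the cost of a multiple of $\delta_2$.
A power of $\tau_{\delta_2}$ removes this multiple.

Two primitive vectors which are congruent modulo $N$, and have $\gcd(x,y,N)=1$,
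thus lie in one orbit. Since $\la\cO,\beta^0\ra=\pm1$, this applies to
$\beta^0$. We obtain a first result.

\begin{quote}\it
If $X$ has a class with $\chi(D_0)=1$, there is an integer $N$ with the
following property. Every flux $H=nu$, with $u$ primitive and
$u\equiv\beta^0$ modulo $N$, is mapped by a monodromy to $n\beta^0$.
\end{quote}
These fluxes have positive density in the whole lattice $\Lambda$, and their
mirror is $X$ with the NS flux $n\hat\beta^0$. The hypothesis holds, for
example, if $X$ contains a del Pezzo surface, or is elliptically fibred with a
section over a rational surface.

Now assume (a) and (b), so that $N=2$, and let $u\equiv u'$ modulo 2 be any two
primitive vectors. By irreducibility modulo 2, some element of $G$ moves $u$,
and with it $u'$, out of $\Lambda'+2\Lambda$. The argument above then applies to
both. Hence the orbits of primitive vectors correspond bijectively to the orbits
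of non-zero vectors in $\Lambda/2\Lambda$.

\medskip\noindent{\it Step 4: orbits modulo two.}
Assume (a)--(d). The image $\bar G$ of $G$ in $Sp(2h+2,\F_2)$ is irreducible
and generated by transvections. By McLaughlin's theorem \cite{McL}, such a group
is one of the following:
\begin{itemize}
\item the full symplectic group;
\item the orthogonal group $O(Q)$ of a quadratic form, with
$Q(u+u')=Q(u)+Q(u')+\la u,u'\ra$;
\item a symmetric group of degree $2h+3$ or $2h+4$ in its natural
representation, where the transvections are the transpositions.
\end{itemize}
In the last case there are at most $(h+2)(2h+3)$ transvections. Line bundles
with distinct first Chern classes modulo 2 already give $2^h$ distinct ones.
Since $2^h>(h+2)(2h+3)$ for $h\ge8$, condition (c) excludes this case.

If $\bar G$ is the symplectic group, it is transitive on non-zero vectors. Every
primitive flux is then equivalent to $\beta^0$.

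If $\bar G=O(Q)$, Witt's theorem gives two orbits of non-zero vectors,
distinguished by the value of $Q$. We must show that both meet $W$. Invariance
under $\tau_L$ requires $Q(L)=1$ for each line bundle $L$. By \eqref{span} this
determines $Q$, which is therefore invariant under $T_D$ as well. On the
Lagrangian $W$ the form $Q$ is additive, and there $T_Du=u\pm(D\cdot u)\beta^0$.
Choosing $D\cdot u=1$ we find
\begin{equation}
Q(\beta^0)=0\ .
\end{equation}
Next consider $\eta_D\eta_{D'}=\cO(D+D')-\cO(D)-\cO(D')+\cO$, which lies in $W$.
Its $Q$ is the sum of four ones and six pairings. Among the pairings, $\chi(D)$
and $\chi(D')$ each occur twice up to sign. By \eqref{chi}, modulo 2,
\begin{equation}\label{QW}
Q(\eta_D\eta_{D'})=\chi(D'+D)+\chi(D'-D)=2\chi(D')+D^2\cdot D'=D^2\cdot D'\ .
\end{equation}
By (d), the additive function $Q$ does not vanish on $W$. After relabelling the
$\beta^i$ we have $Q(\beta^1)=1$, and the two orbits are those of $\beta^0$ and
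$\beta^1$.

In this case $Q$ also descends to a linear function on $H^4(X,\Z)$ modulo 2. By
Poincar\'e duality and \eqref{QW}, there is then a class $w\in H^2(X,\Z)$ with
\begin{equation}\label{w}
w\cdot D\cdot D'\equiv D^2\cdot D'\pmod 2\qquad\text{for all }D,D'\ .
\end{equation}
If no such class exists, $\bar G$ must be the full symplectic group. Together
with \eqref{crit}, this gives our main result.

\begin{quote}\it
Let $X$ satisfy {\rm (a)--(d)}. Let $H\ne0$ be any flux, and let $n$ be the
greatest common divisor of its components $p^A,q_A$. Then there is a monodromy
$\gamma$ with $\gamma H=n\beta^0$ or $\gamma H=n\beta^1$, and on
$\gamma^{-1}\cU$
\begin{equation}\label{main}
S_{IIA}[Y,H]=S_{IIB}[\hat X_e]\ ,\qquad
e_A=n\delta_A^0\quad\text{or}\quad e_A=n\delta_A^1\ .
\end{equation}
If \eqref{w} has no solution, the first alternative holds for all $H$. The
mirror is then always the Calabi--Yau manifold $X$ with NS flux
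$n\hat\beta^0$.
\end{quote}

The appendix shows that (a)--(d) hold when $Y$ is an anticanonical hypersurface
in any smooth toric Fano fourfold. It also shows that \eqref{w} has no solution
when $Y$ is the bicubic in $\mathbb P^2\times\mathbb P^2$.

The quintic, with its 204 flux parameters, provides a check. Beauville's
theorem \cite{Beauville}, completed in \cite{RW}, shows without any use of
mirror symmetry that $\Gamma$ is the full stabilizer of a quadratic form $Q$.
This agrees with step 4. Both alternatives in \eqref{main} then occur, according
to the value of $Q(H/n)$.

Some condition on $X$ is indispensable. Suppose that $\Gamma=\Gamma_0$ and that
(b) fails. By \eqref{span} there is a prime $\ell$ which divides the index of
$\Lambda_0$. The vectors in $\Lambda/\ell\Lambda$ orthogonal to all line bundles
then form a non-zero subspace $R$, which is preserved by the generators
\eqref{gens}. A vector of $R$ which is electric modulo $\ell$ is orthogonal to
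$\Lambda_0+W=\Lambda$, and so it vanishes. Thus \emph{a flux whose reduction
modulo $\ell$ is a non-zero element of $R$ has no half-flat mirror}.

For example, let $Y$ be the mirror quintic and $X$ the quintic, with hyperplane
class $D$. Here $\Gamma=\Gamma_0$, and $\chi(kD)=5k(k^2+5)/6$ is divisible by 5
for every $k$. The flux $H=\cO$, dual to the vanishing cycle of the conifold,
lies in $R$ for $\ell=5$. It is therefore magnetic in every region. This
obstruction reflects the congruences found in \cite{CYY}.

\section{Conclusions}

We have extended the equivalence of \cite{GM} from the $h+1$ electric fluxes to
all $2h+2$ NS fluxes, for every mirror pair which obeys (a)--(d). The magnetic
fluxes require no new type of background. Each of them is described, in some
region of its moduli space, by a half-flat manifold or by a Calabi--Yau manifold
with flux. This region is reached from any point of $\cT$ along a compact path,
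on which the flux is dilute if $\cK_Y$ is large.

Since \eqref{cov} comes from a diffeomorphism, the same conclusion holds with
IIA and IIB interchanged, using \cite{GLMW} in place of \cite{GM}. Applied to
electric fluxes, \eqref{main} also relates the half-flat compactifications to
one another. For fixed $n=\gcd(e_A)$, the infinitely many backgrounds $\hat X_e$
are regions of at most two four-dimensional theories, and one of these also
contains $X$ with ordinary flux.

The result has two limitations. First, it does not supply a geometric mirror in
a region where the flux is magnetic. We have seen that no $\hat X_e$ can do so,
and there the description of \cite{GLW} remains the relevant one. Second, we
have not constructed the half-flat manifolds, whose existence is assumed as in
\cite{GM}. This assumption is now needed only for $e_A=n\delta^1_A$, and for the
bicubic it is not needed at all.

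It remains open which threefolds outside our class have a half-flat mirror for
every flux. When (b) fails this requires monodromies beyond $\Gamma_0$, such as
those associated with flopping curves in $X$. It would be interesting to know
how often these remove the obstruction.

\appendix
\section{Hypersurfaces in toric Fano fourfolds}

In this appendix $Y$ is an anticanonical hypersurface in one of the 124 smooth
toric Fano fourfolds \cite{Fano}. Its Newton polytope $P$ is reflexive and
smooth. This means that at each vertex $m_0$ there are four edges, whose
primitive vectors $\epsilon_1,\dots,\epsilon_4$ form a basis of $\Z^4$. The
faces of the dual polytope are unimodular simplices. The mirror $X$ is defined
by any fine regular star triangulation of $P$.

Let $P_2$ be the set of lattice points on faces of dimension at most two. In
this situation the formulae of \cite{Batyrev,Braun} give the following facts.
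Each $m\in P_2$ defines a rigid divisor $D_m$ of $X$. These divisors span
$H^2(X,\Q)$, subject only to $\sum_m\lambda(m)D_m=0$ for linear functions
$\lambda$. In particular $h=|P_2|-4$. For three distinct points,
$D_mD_{m'}D_{m''}$ equals one if they span a triangle of the triangulation
inside a two-face, and zero otherwise.

Consider a segment $mm'$ of the triangulation contained in a two-face, and put
$C=D_mD_{m'}$, $s=D_m\cdot C$ and $s'=D_{m'}\cdot C$. Let $m_1,\dots,m_k$ be the
third vertices of the adjacent triangles in two-faces. We have $k=2$ if the
segment crosses the interior of a two-face, and $k=3$ if it lies on an edge of
$P$. For a class $A=\sum_m\alpha(m)D_m$,
\begin{equation}\label{AC}
A\cdot C=\alpha(m_1)+\dots+\alpha(m_k)+s\,\alpha(m)+s'\alpha(m')\ .
\end{equation}
This vanishes for linear $\alpha$, so that
\begin{equation}\label{rel}
m_1+\dots+m_k+s\,m+s'm'=0\ .
\end{equation}
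Apply to \eqref{rel} the linear function which equals one on a facet containing
the segment. For $k=2$ the facet contains both $m_j$. For $k=3$ it contains two
of them. The third is at lattice distance one from the facet, where the function
vanishes. In both cases $s+s'=-2$.

\medskip\noindent{\it Conditions (a) and (b).}
Let $\ell$ be a prime, and suppose that $\alpha$ is integral with
$A\cdot C\equiv0$ modulo $\ell$ for all these curves. For $k=2$, \eqref{rel} is
the affine relation between the vertices of two adjacent unimodular triangles.
By \eqref{AC}, $\alpha$ is therefore affine modulo $\ell$ on each two-face.

At a vertex $m_0$ there is a unique affine function $\Z^4\to\F_\ell$ which
agrees with $\alpha$ at $m_0$ and at the four points $m_0+\epsilon_j$. It agrees
with $\alpha$ on every two-face through $m_0$. The five points which determine
the corresponding function at a neighbouring vertex all lie on such faces, so
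the two functions coincide. Hence $\alpha$ is affine modulo $\ell$ on all of
$P_2$.

Subtracting a linear function does not change $A$, and leaves
$\alpha\equiv\alpha_0$ constant. A segment with $k=3$ now gives
$0\equiv A\cdot C\equiv(3+s+s')\alpha_0=\alpha_0$. Thus $A$ is $\ell$ times an
integral combination of the $D_m$.

This has two consequences. First, if $\ell B$ lies in the integral span of the
$D_m$ for some $B\in H^2(X,\Z)$, then so does $B$. As the span has finite index,
it is all of $H^2(X,\Z)$, which proves (a). Second, no non-zero class in
$H^2(X,\Z)$ modulo $\ell$ annihilates all the curves $C$. Since $\ell$ is
arbitrary, Poincar\'e duality gives (b).

\medskip\noindent{\it Condition (c).}
Let $f_j$ be the number of $j$-dimensional faces of $P$. By Theorem 1.2 of
\cite{GHS}, the lattice lengths of the edges of a smooth reflexive
four-dimensional polytope add up to
\begin{equation}\label{len}
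\sum_{\text{edges}}l=12f_2-7f_1\ .
\end{equation}
We have $f_1=2f_0$, and Euler's relation gives $f_2=f_0+f_3$. The edges
therefore carry $f_0+\sum(l-1)=12f_3-3f_0$ lattice points. As $f_3\ge5$, this
number is at least $\max(f_0,\,60-3f_0)\ge15$. Hence $h\ge11$.

\medskip\noindent{\it Condition (d).}
The lattice points in the plane of a two-face fall into four classes modulo 2.
For a segment with $k=2$, \eqref{rel} shows that $m_1\equiv m_2$ if $s$ is even,
and that $m,m',m_1,m_2$ represent all four classes if $s$ is odd. If every $s$
were even, adjacent triangles would carry the same three classes, and each
two-face would miss the fourth.

Not all two-faces are unimodular triangles, since then $\sum l=f_1=f_2$,
contradicting \eqref{len}. Take one which is not, with vertex $m_0$ and edge
vectors $\epsilon_1,\epsilon_2$. It contains $m_0+\epsilon_1+\epsilon_2$.
Otherwise convexity would confine its lattice points to the two edges at $m_0$.
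It would then be a smooth triangle, with equal sides, and these would have
length one. This face contains all four classes, so some $s=D_m^2\cdot D_{m'}$
is odd.

\medskip\noindent{\it The bicubic.}
Suppose that $w=\sum_m\alpha(m)D_m$ solves \eqref{w}. Every segment with $k=2$
then gives
\begin{equation}
\alpha(m_1)+\alpha(m_2)+s\,\big(\alpha(m)+\alpha(m')\big)\equiv s\pmod2\ .
\end{equation}
These equations determine $\alpha$ modulo 2 on a two-face from its values on one
triangle. By the observation above, they are solved by any function of the class
modulo 2 whose four values add up to one. Such a function can take arbitrary
values on the first triangle, so $\alpha$ is of this form on each two-face.

For the bicubic, $P$ is the product of two triangles with sides of length three.
The three sides of the first triangle, multiplied by one fixed side of the
second, give three square faces. The corners of each square represent all four
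classes, so the values of $\alpha$ at these corners add up to one. In the sum of
the three equations every corner occurs twice, which gives $0\equiv3$ modulo 2.
Hence \eqref{w} has no solution.

\end{document}
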